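\documentclass[12pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Eq}{\mathbb E_q}
\newcommand{\Pq}{\mathbb P_q}
\newcommand{\LL}{\mathcal L}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\vol}{vol}
\allowdisplaybreaks

\title[Short proofs of weighted central limit theorems]{Short proofs of weighted central limit theorems for central $L$-values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F66, 11F11, 11M06, 60F05}
\keywords{central limit theorem, mollified moments, central values}

\begin{document}

\begin{abstract}
We give a short proof of two theorems of Bui, Evans, Lester and Pratt: the weighted central limit theorem for central values of Dirichlet $L$-functions and, under the Generalized Riemann Hypothesis (GRH), its analogue for the joint distribution of the twists of two newforms. The weights and the error terms are unchanged. Sharp bounds for the mollified moments come from a union bound instead of Harper's iteration, and all the main terms come from one computation with a finite random Euler product. The joint theorem is obtained uniformly over convex sets, and with GRH only for the twisted $L$-functions themselves.
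\end{abstract}

\maketitle

\section{Introduction}

Selberg \cite{Sel-zeta} showed that $\log|\zeta(\frac12+it)|$ is asymptotically Gaussian. The same is expected of $\log|L(\frac12,\chi)|$ as $\chi$ runs over the characters to a large modulus, and of many other families. The obstruction is that a central value may be zero, or extremely small.

Bui, Evans, Lester and Pratt \cite{BELP} got around this by weighting each character with its mollified central value, and they proved that the Gaussian law holds for the resulting complex measure. The purpose of this article is to give a simpler proof of their theorems.

\subsection{Main results}
Let $q$ be a large prime and $\LL=\log\log q$. We write $\Eq$ and $\Pq$ for expectation and probability with respect to the uniform measure on the $q-2$ primitive characters modulo $q$. A function $F$ on these characters with $\Eq F\ne0$ defines the complex measure
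\[
\mu_F(S)=\Eq(F\mathbf 1_S)/\Eq F .
\]

The parameters are those of \cite{BELP}. Fix a sufficiently small $\eta>0$ and a sufficiently large $c_0$. Put
\[
\theta_j=\eta e^j\LL^{-5},\qquad \ell_j=2\lfloor\theta_j^{-3/4}\rfloor,\qquad y=q^{\theta_0},\qquad x=q^{\theta_J},
\]
where $\eta\le\theta_J\le e\eta$. Let $I_0=(c_0,y]$ and $I_j=(q^{\theta_{j-1}},q^{\theta_j}]$ for $1\le j\le J$. With $E_\ell(z)=\sum_{0\le n\le\ell}z^n/n!$, we attach to a real sequence $a=(a_p)$ the polynomials
\[
P_j(a;\chi)=\sum_{p\in I_j}\frac{a_p\chi(p)}{\sqrt p},\qquad M_j(a;\chi)=E_{\ell_j}\big(-P_j(a;\chi)\big),\qquad M(a;\chi)=\prod_{j=0}^JM_j(a;\chi).
\]
By the multinomial theorem, $M(a;\chi)$ is exactly the mollifier of \cite{BELP} for the sequences chosen below. The first weight is $\mathcal W(\chi)=L(\frac12,\chi)M(1;\chi)$.

\begin{theorem}\label{thm:dir}
Let $\varepsilon>0$. Then $|\Eq\mathcal W|\asymp1$, and uniformly for intervals $B\subset\mathbb R$ we have
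\[
\mu_{\mathcal W}\bigg(\bigg\{\chi:\frac{\log|L(\frac12,\chi)|}{\sqrt{\frac12\log\log q}}\in B\bigg\}\bigg)=\frac1{\sqrt{2\pi}}\int_Be^{-u^2/2}\,du+O_\varepsilon\big((\log\log q)^{-1/4+\varepsilon}\big).
\]
\end{theorem}

Next fix distinct holomorphic newforms $f$ and $g$ of weight $\kappa$ for $\Gamma_0(N)$, with Hecke eigenvalues normalized so that $|\lambda_f(p)|,|\lambda_g(p)|\le2$. We take $c_0\ge N$ and set
\[
w_z(n)=n^{-1/\log z}\Big(1-\frac{\log n}{\log z}\Big),\qquad a_f=\big(\lambda_f(p)w_x(p)\big)_p,\qquad a_g=\big(\lambda_g(p)w_x(p)\big)_p .
\]
The second weight is
\[
W(\chi)=L(\tfrac12,f\otimes\chi)L(\tfrac12,g\otimes\overline\chi)M(a_f;\chi)M(a_g;\overline\chi).
\]
By GRH we mean the Riemann Hypothesis for $L(s,f\otimes\chi)$ and $L(s,g\otimes\chi)$, for all primitive $\chi$ modulo $q$.

\begin{proposition}\label{prop:mom}
Assume GRH. If $k>0$ and $\eta$ is sufficiently small in terms of $k$, then $\Eq|W|^{2k}\ll1$.
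\end{proposition}

\begin{theorem}\label{thm:joint}
Assume GRH. Let $\varepsilon>0$ and let $\eta$ be sufficiently small in terms of $\varepsilon$. Then $|\Eq W|\asymp1$, and uniformly for convex sets $B\subset\mathbb R^2$ we have
\begin{multline*}
\mu_W\bigg(\bigg\{\chi:\frac{\big(\log|L(\frac12,f\otimes\chi)|,\ \log|L(\frac12,g\otimes\chi)|\big)}{\sqrt{\frac12\log\log q}}\in B\bigg\}\bigg)\\
=\frac1{2\pi}\int_Be^{-(u^2+v^2)/2}\,du\,dv+O_{\varepsilon,f,g}\big((\log\log q)^{-1/2+\varepsilon}\big).
\end{multline*}
\end{theorem}

Theorem \ref{thm:dir} is \cite[Theorem 1.2]{BELP}, with the rate obtained there. When $B$ is a product of intervals, Theorem \ref{thm:joint} is \cite[Theorem 1.4]{BELP}, where the Riemann Hypothesis is also assumed for Dirichlet $L$-functions and for twisted symmetric squares.

\subsection{Discussion of past work}
The passage from $\log|L|$ to a sum over primes by means of a mollifier, and the use of truncated exponentials, are due to Radziwi{\l}{\l} and Soundararajan \cite{RS15,RS17}. We keep the overall plan of \cite{BELP}: compute the weighted characteristic function of the prime sums in a random model, and discard exceptional characters by H\"older's inequality. The closest later work known to us is that of Bui, Florea and Milinovich \cite{BFM} on four Dirichlet $L$-functions, which follows the same steps as \cite{BELP}.

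In both papers the mollified moments are bounded by the method of Harper \cite{Har}, as adapted by Lester and Radziwi{\l}{\l} \cite{LR}. We return instead to the older idea of Soundararajan \cite{Sou}, who bounded the frequency of each large value using a single Dirichlet polynomial whose length depends on that value.

Apart from textbook material we quote three results: the twisted moment of Blomer, Fouvry, Kowalski, Michel, Mili\'cevi\'c and Sawin \cite{BFK}, Chandee's form \cite{Cha} of Soundararajan's inequality, and Selberg's twisted second moment of Dirichlet $L$-functions \cite{Sel-dir}. The first two are also quoted in \cite{BELP}, as is a version of the third. No result proved in \cite{BELP} or \cite{BFM} is used. Nor do we use the recently announced Riemann Hypothesis for Dirichlet $L$-functions (see \cite{Liu}).

\subsection{Outline of the proof}
There are three simplifications.

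The first concerns Proposition \ref{prop:mom}. A mollified $L$-value is typically of size $1$, so it is enough to show that its logarithm exceeds $5V+O(1)$ with probability $O(e^{-AV})$, for a large fixed $A$. There is no Gaussian main term to preserve, and constant factors in $V$ cost nothing. We cut the primes at $q^{1/V}$ and bound each resulting piece \emph{separately} by Markov's inequality. No correlation between the mollifier and a majorant of the $L$-function has to be computed, and no prior bound for unmollified moments is needed.

The second concerns the main term. In \cite{BELP} the mollifier is inserted before the contour in the twisted moment is moved. The mollified expectation must then be continued analytically and bounded off the central point, separately for small, medium and large primes. We move the contour first, for each twist, and gain a power of $q$. What remains is a finite random Euler product. A second order expansion at each prime (Proposition \ref{prop:random}) then gives the main term, the dual term, the unweighted law, and both moments needed for Dirichlet $L$-functions.

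The third concerns the Fourier analysis. Taylor's inequality for $e^{iu}$ holds for all real $u$, so the comparison with the random model needs no exceptional sets. To return to distributions we add to the prime sums an independent noise with compactly supported Fourier transform, a classical device (see \cite[Chapter XVI]{Fel}). Their weighted and unweighted laws then have densities uniformly close to the Gaussian. This replaces the Beurling--Selberg functions and treats all convex sets at once.

\subsection{Organization of the paper}
Sections \ref{sec:red}, \ref{sec:random} and \ref{sec:crit} contain the general argument and involve no $L$-functions. Theorem \ref{thm:joint} is deduced in Section \ref{sec:joint}, Proposition \ref{prop:mom} is established in Section \ref{sec:mom}, and Theorem \ref{thm:dir} in Section \ref{sec:dir}. Section \ref{sec:mom} depends only on Subsection \ref{sec:prelim} and Lemma \ref{lem:chandee}.

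Throughout, $a$ and $b$ are real sequences with $|a_p|,|b_p|\le2$ for $p\le x$. Implied constants not declared absolute may depend on $f,g,c_0,\eta$ and the other fixed parameters, and $q$ is large in terms of these.

\section{Reduction to a random model}\label{sec:red}

Let $X$ be a random completely multiplicative function whose values $X(p)$ are independent and uniform on the unit circle. Expectation over $X$ is denoted by $\E$.

\subsection{Preliminary lemmas}\label{sec:prelim}
Put $s_j=\sum_{p\in I_j}1/p$. Summing geometric series and using Mertens' theorem, we find that
\begin{equation}\label{eq:param}
\sum_{j=0}^J\theta_j\ell_j\le12\eta^{1/4},\qquad \sum_{j=0}^Je^{-\ell_j/3}\ll\eta^{3/4},\qquad s_0\le\LL,\qquad s_j\le2\quad(j\ge1),
\end{equation}
with an absolute constant. Also $\ell_0\ge\LL^{15/4}$ and $J\ll\log\LL$. Comparing power series term by term gives, for all $z\in\mathbb C$,
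\begin{equation}\label{eq:trunc}
|E_\ell(z)|\le e^{|z|},\qquad|e^z-E_\ell(z)|\le2^{-\ell}e^{2|z|}.
\end{equation}
In particular
\begin{equation}\label{eq:trunc2}
|e^zE_\ell(-z)-1|\le e^{-\ell/3}\qquad\text{if }|z|\le\ell/10.
\end{equation}
Orthogonality of characters gives
\begin{equation}\label{eq:orth}
\Eq\Big|\sum_{n<q}c_n\chi(n)\Big|^2\le2\sum_{n<q}|c_n|^2 .
\end{equation}

\begin{lemma}\label{lem:primes}
Let $m\in\{1,2\}$, $0<\theta\le\frac14$ and $S(\chi)=\sum_{p^m\le q^\theta}c_p\chi(p^m)$. Call $v=\sum|c_p|^2$ the variance of $S$. For integers $1\le k<1/\theta$, both $\E|S(X)|^{2k}$ and $\Eq|S(\chi)|^{2k}$ are at most $2\,k!\,v^k$. For $U>0$ we have
\[
\Pq(|S|>U)\le2\Big(\frac v{\theta U^2}\Big)^{1/(2\theta)}.
\]
\end{lemma}

\begin{proof}
A multinomial coefficient of order $k$ is at most $k!$, so the squared moduli of the coefficients of $S^k$ sum to at most $k!\,v^k$. With \eqref{eq:orth} this gives the moments. For the last bound we may assume $v\le\theta U^2$. It then follows from Markov's inequality with $k=\lceil1/(2\theta)\rceil$, since $k!\le\theta^{-k}$.
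\end{proof}

The case $k=1$ shows that $|P_0(a;\chi)|\le\ell_0/10$ with probability $1-O(1/\LL)$. Hence, by \eqref{eq:trunc2},
\begin{equation}\label{eq:M0}
\Pq\Big(\tfrac12\le|M_0(a;\chi)|\,e^{\re P_0(a;\chi)}\le2\Big)=1-O(1/\LL).
\end{equation}

\begin{lemma}\label{lem:moll}
Let $\mathcal J\subset\{0,\dots,J\}$, and let $k\in\mathbb N$ satisfy $12k\eta^{1/4}<1$. Then
\[
\Eq\prod_{j\in\mathcal J}|M_j(a;\chi)|^{2k}\le2\exp\Big(4k^2\sum_{j\in\mathcal J}s_j\Big).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:param} the Dirichlet polynomial $\prod_{j\in\mathcal J}M_j^k$ has length less than $q$. Its coefficients are majorized by those of $\prod_p\exp(2k\chi(p)/\sqrt p)$, where $p$ runs over $\bigcup_{j\in\mathcal J}I_j$. Now use \eqref{eq:orth} and $\sum_{n\ge0}(4k^2/p)^n/n!^2\le e^{4k^2/p}$.
\end{proof}

\subsection{Random Euler products}
Let $\alpha_p,\beta_p$ be complex numbers of modulus at most $2$. A \emph{random Euler product of type} $(\alpha,\beta)$ is a product $H=\prod_{c_0<p\le x}e^{h_p}$, where $h_p$ is a function of $X(p)$ such that
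\[
\E h_p=0,\qquad h_p=\frac{\alpha_pX(p)+\beta_p\overline{X(p)}}{\sqrt p}+O\Big(\frac1p\Big)
\]
with an absolute constant. We write $H_j=\prod_{p\in I_j}e^{h_p}$. In this section and the next we abbreviate
\[
M(\chi)=M(a;\chi)M(b;\overline\chi),\qquad T(\chi)=\re P_0(\tau;\chi),
\]
where $\tau$ is a real sequence with $\|\tau\|=\max_{p\in I_0}|\tau_p|\le4$. The same notation is used with $X$ in place of $\chi$.

A real random variable $U=O(p^{-1/2})$ with mean zero has $\E e^U=1+O(1/p)$. Combine this with independence, H\"older's inequality and the bound $e^{|z|}\le\sum_{\omega^4=1}e^{2\re(\omega z)}$. We obtain, with an absolute constant,
\begin{equation}\label{eq:Xi}
\E\,\Xi_j^2\le e^{O(1+s_j)},\qquad\text{where }\ \Xi_j=|H_j|\,e^{2|P_j(a;X)|+2|P_j(b;X)|}.
\end{equation}

Call a pair $(n_1,n_2)$ of coprime positive integers \emph{admissible} if $n_1n_2\le q^{1/1000}$ and all prime factors of $n_1n_2$ lie in $(c_0,x]$.

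\begin{lemma}\label{lem:transfer}
Let $L$ be a function on the primitive characters with $\Eq|LM|^2\ll1$. Let $\mathbf L$ be a linear combination, with bounded coefficients, of at most two random Euler products. Suppose that for all admissible pairs
\begin{equation}\label{eq:match}
\Eq\big(L(\chi)\chi(n_1)\overline\chi(n_2)\big)=\E\big(\mathbf L\,X(n_1)\overline{X(n_2)}\big)+O(q^{-1/250}).
\end{equation}
Then, uniformly in $\tau$,
\[
\Eq\big(LMe^{iT}\big)=\E\big(\mathbf L\,M(X)e^{iT(X)}\big)+O\big((\log q)^{-10}\big).
\]
\end{lemma}

\begin{proof}
Let $K=\lceil\LL^2\rceil$. Since $T$ is real, $|e^{iT}-E_{K-1}(iT)|\le|T|^K/K!$. By Lemma \ref{lem:primes} the mean square of this remainder, over $\chi$ or over $X$, is at most $2(16\LL)^K/K!\le e^{-\LL^2}$. By \eqref{eq:trunc} and \eqref{eq:Xi} we have $\E|\mathbf LM(X)|^2\ll(\log q)^{O(1)}$. So the Cauchy--Schwarz inequality lets us replace $e^{iT}$ by $E_{K-1}(iT)$ on both sides.

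Define the \emph{size} of a polynomial $\sum c_{n_1,n_2}\chi(n_1)\overline\chi(n_2)$ to be the larger of $\max n_1n_2$ and $\sum|c_{n_1,n_2}|$. Size is submultiplicative, $M_j$ has size at most $q^{\theta_j\ell_j}$, and $E_{K-1}(iT)$ has size at most $y^K$. Thus $ME_{K-1}(iT)$ has size at most $q^{24\eta^{1/4}+K\theta_0}\le q^{1/1000}$. After cancelling common factors we may apply \eqref{eq:match} to each of its terms, with total error $O(q^{-3/1000})$.
\end{proof}

\section{A computation in the random model}\label{sec:random}

\begin{proposition}\label{prop:random}
Let $H$ be a random Euler product of type $(\alpha,\beta)$, and suppose that
\begin{equation}\label{eq:balance}
\alpha_p+\beta_p-a_p-b_p\ll\frac{\log p}{\log y}\qquad(p\in I_0)
\end{equation}
with an absolute constant. There is a number $\m$, independent of $\tau$, such that
\[
|\m|\asymp\exp\Big(\re\sum_{c_0<p\le x}\frac{(\alpha_p-a_p)(\beta_p-b_p)}p\Big)
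\]
and
\[
\E\big(HM(X)e^{iT(X)}\big)=\m\exp\Big(-\sum_{p\in I_0}\frac{\tau_p^2}{4p}\Big)\big(1+O(\|\tau\|)\big)+O\big((\log q)^{-10}\big).
\]
\end{proposition}

\begin{proof}
All implied constants in this proof are absolute. Put
\[
U_p=h_p-\frac{a_pX(p)+b_p\overline{X(p)}}{\sqrt p},\qquad T_p=\frac{\tau_p\re X(p)}{\sqrt p}.
\]
These have mean zero, and $U_p\ll p^{-1/2}$. Hence
\begin{equation}\label{eq:mp}
\m_p:=\E e^{U_p}=1+\tfrac12\E U_p^2+O(p^{-3/2})=\exp\Big(\frac{(\alpha_p-a_p)(\beta_p-b_p)}p+O(p^{-3/2})\Big),
\end{equation}
as $c_0$ is large. For $p\in I_0$ we similarly have
\begin{align*}
\E\big(e^{U_p}(e^{iT_p}-1)\big)&=i\,\E(U_pT_p)-\tfrac12\E T_p^2+O(\|\tau\|p^{-3/2})\\
&=\frac{i\tau_p(\alpha_p+\beta_p-a_p-b_p)}{2p}-\frac{\tau_p^2}{4p}+O(\|\tau\|p^{-3/2}).
\end{align*}
By \eqref{eq:balance} and the bound $\sum_{p\le y}(\log p)/p\ll\log y$, it follows that
\begin{equation}\label{eq:small}
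\prod_{p\in I_0}\E e^{U_p+iT_p}=\exp\Big(-\sum_{p\in I_0}\frac{\tau_p^2}{4p}+O(\|\tau\|)\Big)\prod_{p\in I_0}\m_p .
\end{equation}

By independence, the expectation in the proposition equals $A_0A_1\cdots A_J$, where $A_j$ is the expectation of the factors involving the primes in $I_j$. In $A_j$ replace the two truncated exponentials by exponentials. By \eqref{eq:trunc} and \eqref{eq:Xi} this costs at most
\[
2^{1-\ell_j}\E\,\Xi_j\le2^{-\ell_j}e^{O(1+s_j)}.
\]
Thus $A_0$ equals \eqref{eq:small} up to $O(e^{-\LL^2})$. For $j\ge1$ we have $\prod_{p\in I_j}|\m_p|\asymp1$, and so
\[
A_j=\big(1+O(2^{-\ell_j})\big)\prod_{p\in I_j}\m_p .
\]
Take $\m=A_1\cdots A_J\prod_{p\in I_0}\m_p$. Since $\eta$ is small, \eqref{eq:param} gives $|\m|\asymp\prod_{c_0<p\le x}|\m_p|$, which has the stated order by \eqref{eq:mp}. Since $A_1\cdots A_J\ll\LL^{O(1)}$, the error in $A_0$ is acceptable.
\end{proof}

\section{From prime sums to central values}\label{sec:crit}

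Fix $d\in\{1,2\}$, $r\ge2$ and $0<\delta<\frac14$. Put $\sigma=\sqrt{\LL/2}$ and $D=\LL^\delta$, and let $\gamma$ be the standard Gaussian measure on $\mathbb R^d$. For $1\le\nu\le d$ let $L_\nu$ be a function on the primitive characters and $a^{(\nu)}$ a real sequence bounded by $2$. Define vectors $Y$ and $Z$ by
\[
Y_\nu=\re P_0(a^{(\nu)};\chi),\qquad Z_\nu=\log|L_\nu(\chi)|.
\]

\begin{proposition}\label{prop:crit}
Let $F$ satisfy $|F(\chi)|=\prod_\nu|L_\nu(\chi)M(a^{(\nu)};\chi)|$. Suppose that the following hold:
\begin{enumerate}
\item $\Eq|F|^r\ll1$;
\item $\Pq(Z_\nu>Y_\nu+D)\ll1/\LL$ for each $\nu$;
\item for $G=1$ and for $G=F$ there is a number $\m_G$ with $|\m_G|\asymp1$ such that
\[
\Eq\big(Ge^{it\cdot Y}\big)=\m_G(\log y)^{-|t|^2/4}\big(1+O(|t|)\big)+O(1/\log q)\qquad(t\in\mathbb R^d,\ |t|\le1).
\]
\end{enumerate}
Then $|\Eq F|\asymp1$, and uniformly for convex $B\subset\mathbb R^d$ we have
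\[
\mu_F(Z/\sigma\in B)=\gamma(B)+O\big((D^2/\sigma)^{1-1/r}\big).
\]
\end{proposition}

\begin{proof}
The first claim is (3) with $t=0$.

We begin by showing that $Z$ is close to $Y$ wherever the weight is not negligible. By Lemma \ref{lem:moll}, $\Eq\prod_{j\ge1}|M_j(a^{(\nu)};\chi)|^2\ll\LL^{O(1)}$. Together with \eqref{eq:M0} and (2), this shows that outside a set $\mathcal E$ with $\Pq(\mathcal E)\ll1/\LL$, each of the $2d$ numbers
\[
|L_\nu(\chi)|e^{-Y_\nu},\qquad|M(a^{(\nu)};\chi)|e^{Y_\nu}
\]
is at most $e^D$. Their product is $|F|$. So if $|F|\ge e^{-D}$, each of them is also at least $e^{-4D}$. Therefore
\begin{equation}\label{eq:close}
|Z-Y|\le6D\qquad\text{if }\chi\notin\mathcal E\text{ and }|F(\chi)|\ge e^{-D}.
\end{equation}

Next we smooth. Fix a random vector $\xi\in\mathbb R^d$, independent of $\chi$, which has a Schwartz density and whose characteristic function $\phi$ vanishes for $|t|>1$. (Take as density a multiple of $|\widehat\psi|^2$, where $\psi$ is smooth with small support.) Let $Y'=(Y+\xi)/\sigma$. For $G\in\{1,F\}$ consider the complex measure
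\[
\widetilde\mu_G(S)=\Eq\big(G\cdot\mathbb P_\xi(Y'\in S)\big)/\Eq G,\qquad S\subset\mathbb R^d.
\]
Its characteristic function is $\phi(t/\sigma)\Eq(Ge^{it\cdot Y/\sigma})/\Eq G$, which vanishes for $|t|>\sigma$. We have $\phi(t/\sigma)=1+O(|t|/\sigma)$ and $\log\log y=2\sigma^2+O(\log\LL)$. So by (3), for $|t|\le\sigma$ this characteristic function equals
\[
e^{-|t|^2/2}+O\big(\sigma^{-1}e^{-|t|^2/4}+1/\log q\big).
\]
Its distance from $e^{-|t|^2/2}$ in $L^1(\mathbb R^d)$ is thus $O(1/\sigma)$. By Fourier inversion, for every measurable $S$,
\begin{equation}\label{eq:local}
\widetilde\mu_G(S)=\gamma(S)+O\big(\vol(S)/\sigma\big).
\end{equation}

Finally, let $\mathcal C=[-D,D]^d$, and let $\Gamma$ consist of the points of $\mathcal C$ within $7D/\sigma$ of the boundary of $B$. Then $\vol(\Gamma)\ll D^2/\sigma$; for $d=2$ this holds because the convex set $B\cap2\mathcal C$ has perimeter at most $16D$. By \eqref{eq:local}, $\widetilde\mu_1(\mathcal C\setminus\Gamma)=1-O(D^2/\sigma)$. Hence with probability $1-O(D^2/\sigma)$ the pair $(\chi,\xi)$ satisfies
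\[
\chi\notin\mathcal E,\qquad|\xi|\le D,\qquad Y'\in\mathcal C\setminus\Gamma.
\]
For such a pair, \eqref{eq:close} shows that either $|F|<e^{-D}$, or the conditions $Z/\sigma\in B$ and $Y'\in B\cap\mathcal C$ are equivalent. We bound the contribution of the other pairs by H\"older's inequality and (1), and get
\[
\mu_F(Z/\sigma\in B)=\widetilde\mu_F(B\cap\mathcal C)+O\big(e^{-D}+(D^2/\sigma)^{1-1/r}\big).
\]
By \eqref{eq:local}, $\widetilde\mu_F(B\cap\mathcal C)=\gamma(B)+O(D^2/\sigma)$.
\end{proof}

\section{Proof of Theorem \ref{thm:joint}}\label{sec:joint}

\subsection{Quoted results}
We use Deligne's bound and the following facts from Rankin--Selberg theory (see \cite[Chapter 2]{BFK}, \cite[Chapter 5]{IK} and \cite{Sha}). Since $f\ne g$, the series $R(s)=\sum_n\lambda_f(n)\lambda_g(n)n^{-s}$ continues holomorphically to $\re s\ge\frac34$ with polynomial growth, and $R(1)\ne0$. Moreover, for $z\ge3$,
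\begin{equation}\label{eq:RS}
\sum_{p\le z}\frac{\lambda_f(p)\lambda_g(p)}p=O(1),\qquad\sum_{p\le z}\frac{\lambda_f(p)^2}p=\log\log z+O(1),
\end{equation}
and likewise for $g$. We also note that $0\le w_z(n)\le1$ and
\begin{equation}\label{eq:w}
1-w_z(n)\le2\log n/\log z\qquad(1\le n\le z).
\end{equation}

Write $L(\chi)=L(\frac12,f\otimes\chi)L(\frac12,g\otimes\overline\chi)$, and let $\varepsilon(f),\varepsilon(g)=\pm1$ be the root numbers. The next lemma is \cite[Theorem 5.1]{BFK} at the central point, with the cutoff function written as a Mellin integral. We record only the features of the main term that we need.

\begin{lemma}\label{lem:BFK}
For admissible $(n_1,n_2)$ we have
\[
\Eq\big(L(\chi)\chi(n_1)\overline\chi(n_2)\big)=\Sigma(n_1,n_2)+\varepsilon(f)\varepsilon(g)\Sigma(n_2,n_1)+O_\varepsilon\big((n_1n_2)^{3/2}q^{-1/144+\varepsilon}\big),
\]
where
\[
\Sigma(n_1,n_2)=\frac1{2\pi i}\int_{(2)}\Phi(s)q^{2s}\mathcal D(s)\frac{ds}s,\qquad\mathcal D(s)=\sum_{m_1n_1=m_2n_2}\frac{\lambda_f(m_1)\lambda_g(m_2)}{(m_1m_2)^{1/2+s}}.
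\]
The function $\Phi$ depends only on $f$ and $g$. It is holomorphic and exponentially decaying in the strip $-\frac14\le\re s\le2$, and $\Phi(0)>0$.
\end{lemma}

The following is \cite[Theorem 2.1]{Cha} with $\lambda=1$, for an $L$-function of conductor $Nq^2$. The cubes and higher powers of primes have been absorbed in the error term by Deligne's bound.

\begin{lemma}\label{lem:chandee}
Assume GRH. For $8\le z\le q$ and primitive $\chi$ we have
\[
\log|L(\tfrac12,f\otimes\chi)|\le\re\sum_{p\le z}\frac{\lambda_f(p)w_z(p)\chi(p)}{\sqrt p}+\re Q_z(\chi)+\frac{2\log q}{\log z}+O(1),
\]
where, in terms of the Satake parameters of $f$,
\[
Q_z(\chi)=\sum_{p^2\le z}\frac{\big(\alpha_{f,1}(p)^2+\alpha_{f,2}(p)^2\big)w_z(p^2)\chi(p^2)}{2p}.
\]
\end{lemma}

Note that $Q_z$ has variance $O(1)$ in the sense of Lemma \ref{lem:primes}.

\subsection{The main term as a random Euler product}
Let $H^{f,g}=\prod_{c_0<p\le x}H_p^{f,g}$, where
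\[
H^{f,g}_p=\Big(1-\frac{\lambda_f(p)X(p)}{\sqrt p}+\frac{X(p)^2}p\Big)^{-1}\Big(1-\frac{\lambda_g(p)\overline{X(p)}}{\sqrt p}+\frac{\overline{X(p)}^2}p\Big)^{-1}.
\]
Expanding the logarithms shows that this is a random Euler product of type $(\lambda_f,\lambda_g)$.

\begin{lemma}\label{lem:closed}
The function $L$ satisfies \eqref{eq:match} with $\mathbf L=\rho\,\big(H^{f,g}+\varepsilon(f)\varepsilon(g)H^{g,f}\big)$, for a number $\rho=\rho(q)$ with $|\rho|\asymp1$.
\end{lemma}

\begin{proof}
Write $n_1/n_2=\prod_pp^{e_p}$, and for $n\in\mathbb Z$ put
\[
R_p(s;n)=\sum_{\substack{u,v\ge0\\u+n=v}}\frac{\lambda_f(p^u)\lambda_g(p^v)}{p^{(u+v)(1/2+s)}}.
\]
By multiplicativity,
\[
\mathcal D(s)=R(1+2s)\prod_{c_0<p\le x}\frac{R_p(s;e_p)}{R_p(s;0)}.
\]
For $\re s\ge-\frac18$ we have $R_p(s;n)=\mathbf 1_{n=0}+O(p^{-3/8})$ with an absolute constant. As $c_0$ is large, each quotient above is holomorphic there and has modulus at most $1$. Moving the contour to $\re s=-\frac18$ gives $\Sigma(n_1,n_2)=\Phi(0)\mathcal D(0)+O(q^{-1/4})$. Since $R_p(0;n)=\E(H_p^{f,g}X(p)^n)$, this says that
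\[
\Sigma(n_1,n_2)=\rho\,\E\big(H^{f,g}X(n_1)\overline{X(n_2)}\big)+O(q^{-1/4}),\qquad\rho=\Phi(0)R(1)\prod_{c_0<p\le x}R_p(0;0)^{-1}.
\]
Here $R_p(0;0)=1+\lambda_f(p)\lambda_g(p)/p+O(p^{-2})$, so $|\rho|\asymp1$ by \eqref{eq:RS}. Replacing $X$ by $\overline X$ gives the same formula for $\Sigma(n_2,n_1)$ with $H^{g,f}$ in place of $H^{f,g}$. The error term in Lemma \ref{lem:BFK} is $O(q^{-1/250})$.
\end{proof}

\subsection{Completion of the proof}
We may assume $\varepsilon<\frac12$. We apply Proposition \ref{prop:crit} with $d=2$, $r=1/\varepsilon$, $\delta=\varepsilon/4$, $F=W$,
\[
L_1=L(\tfrac12,f\otimes\chi),\qquad L_2=L(\tfrac12,g\otimes\chi),\qquad a^{(1)}=a_f,\qquad a^{(2)}=a_g .
\]
The Hecke eigenvalues are real, so $|W|$ factors as required. The resulting error term is $O(\LL^{-1/2+\varepsilon})$, and it remains to check the three hypotheses. Hypothesis (1) is Proposition \ref{prop:mom}.

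For (2), Lemma \ref{lem:chandee} with $z=x$ gives
\[
Z_1-Y_1\le\Big|\sum_{j=1}^JP_j(a_f;\chi)\Big|+|Q_x(\chi)|+O(1).
\]
Both sums have variance $O(\log\LL)$. By Lemma \ref{lem:primes} with $\theta=\theta_J$, each exceeds $D/3$ in modulus with probability $O(D^{-1/(2e\eta)})$. This is $O(1/\LL)$ once $2e\eta\le\delta$. The same applies to $g$.

For (3), note that $t\cdot Y=T$ for $\tau=t_1a_f+t_2a_g$. We have $\|\tau\|\le4|t|$, and by \eqref{eq:RS} and \eqref{eq:w},
\[
\sum_{p\in I_0}\frac{\tau_p^2}p=|t|^2\big(\log\log y+O(1)\big).
\]
For $G=1$, apply Lemma \ref{lem:transfer} to the constant function $1$, with $\mathbf L=1$ and $a=b=0$. Then \eqref{eq:match} is orthogonality, and Proposition \ref{prop:random} with $\alpha=\beta=0$ gives (3).

For $G=W$, apply Lemmas \ref{lem:transfer} and \ref{lem:closed} with $a=a_f$ and $b=a_g$. By \eqref{eq:w}, both $H^{f,g}$ and $H^{g,f}$ satisfy \eqref{eq:balance}, and
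\[
(\alpha_p-a_p)(\beta_p-b_p)=O\Big(\frac{\log p}{\log x}\Big)-\begin{cases}0&\text{for }H^{f,g},\\(\lambda_f(p)-\lambda_g(p))^2&\text{for }H^{g,f}.\end{cases}
\]
So Proposition \ref{prop:random} holds with $|\m|\asymp1$ for $H^{f,g}$ and, by \eqref{eq:RS}, with $|\m|\asymp(\log x)^{-2}$ for $H^{g,f}$. The first product gives the main term in (3), and the second is absorbed in the error term.\qed

\section{Upper bounds for mollified moments}\label{sec:mom}

\begin{proof}[Proof of Proposition \ref{prop:mom}]
Write $P_u=P_u(a_f;\chi)$, $M_u=M_u(a_f;\chi)$ and
\[
\Theta=\log|L(\tfrac12,f\otimes\chi)M(a_f;\chi)|.
\]
By the Cauchy--Schwarz inequality and symmetry it suffices to show that $\Eq e^{4k\Theta}\ll1$. Fix an integer $A\ge56k+7$ and suppose that $12A\eta^{1/4}<1$.

The formula for $\theta_j$ makes sense for negative $j$ too. Let $j\le J$ be any integer such that $z=q^{\theta_j}\ge8$, and put $V=1/\theta_j$. We claim that for a suitable constant $C$, uniformly in $j$,
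\begin{equation}\label{eq:tail}
\Pq(\Theta>5V+C)\ll e^{-AV}.
\end{equation}
Below, the index $u$ always lies in $\{0,\dots,J\}$. Set
\[
S=\sum_{p\le z}\frac{\lambda_f(p)w_z(p)\chi(p)}{\sqrt p}-\sum_{u\le j}P_u,\qquad M_{>j}=\prod_{u>j}M_u .
\]
Lemma \ref{lem:chandee} gives
\begin{equation}\label{eq:split}
\Theta\le2V+|S|+|Q_z|+\log|M_{>j}|+\sum_{u\le j}\log|e^{P_u}M_u|+O(1).
\end{equation}

If $j\ge0$, then $w_z(p)-w_x(p)\ll\log p/\log z$ for $p\le z$, so $S$ has variance $O(1)$; also $\sum_{u>j}s_u\ll\log V$. If $j<0$, then both quantities are $O(\LL)$, and $\LL\le V^{1/5}$. In either case both are $O(V^{1/5})$. Likewise $P_u$ has variance $O(\theta_u^{-1/5})$. By Lemmas \ref{lem:primes} and \ref{lem:moll} there is therefore a constant $C_1$ such that
\begin{align*}
\Pq(|S|>V)+\Pq(|Q_z|>V)&\le4\big(C_1V^{-4/5}\big)^{V/2}\ll e^{-AV},\\
\Pq(|M_{>j}|>e^V)&\le2\exp\big(C_1V^{1/5}-2AV\big)\ll e^{-AV},\\
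\Pq(|P_u|>\ell_u/10)&\le2\big(C_1\theta_u^{3/10}\big)^{1/(2\theta_u)}\ll e^{-A/\theta_u}.
\end{align*}
Since $1/\theta_u=e^{j-u}V$, the last bounds sum over $u\le j$ to $O(e^{-AV})$. Outside the union of these events, the sum over $u$ in \eqref{eq:split} is $O(1)$ by \eqref{eq:trunc2} and \eqref{eq:param}, and so $\Theta\le5V+C$. This proves \eqref{eq:tail}.

The permitted values of $V$ form a geometric progression of ratio $e$. The smallest is at most $1/\eta$. The largest exceeds $\frac16\log q$, and for it the event in \eqref{eq:tail} is empty, because its probability is $O(q^{-7/6})$. Sorting the characters into the ranges $5V+C<\Theta\le5eV+C$, we conclude that
\[
\Eq e^{4k\Theta}\ll1+\sum_Ve^{(20ek-A)V}\ll1.\qedhere
\]
\end{proof}

\section{Dirichlet $L$-functions}\label{sec:dir}

We now prove Theorem \ref{thm:dir}. We may assume $\varepsilon<\frac14$. It suffices to check the hypotheses of Proposition \ref{prop:crit} with $d=1$, $r=2$, $\delta=\varepsilon$, $F=\mathcal W$, $L_1=L(\frac12,\chi)$ and $a^{(1)}=1$.

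\subsection{The second moment}
Selberg's formula \cite{Sel-dir} (see also \cite{Con,IS}) gives, for admissible pairs and an absolute constant $c_1>0$,
\begin{equation}\label{eq:selberg}
\Eq\big(|L(\tfrac12,\chi)|^2\chi(n_1)\overline\chi(n_2)\big)=\frac1{\sqrt{n_1n_2}}\log\frac{c_1q}{n_1n_2}+O(q^{-1/4}).
\end{equation}
For $|s|=1/\log q$ put
\[
H(s)=\prod_{c_0<p\le x}\Big(1-\frac{X(p)}{p^{1/2+s}}\Big)^{-1}\Big(1-\frac{\overline{X(p)}}{p^{1/2+s}}\Big)^{-1},\qquad\Pi(s)=\prod_{c_0<p\le x}\Big(1-\frac1{p^{1+2s}}\Big).
\]
Then $H(s)$ is a random Euler product with $\alpha_p=\beta_p=p^{-s}=1+O(\log p/\log q)$, and $\Pi(s)\ll1/\log x$. Summing geometric series, we find that
\[
\Pi(s)\,\E\big(H(s)X(n_1)\overline{X(n_2)}\big)=(n_1n_2)^{-1/2-s}.
\]
The main term in \eqref{eq:selberg} is the derivative of $(c_1q)^s(n_1n_2)^{-1/2-s}$ at $s=0$. As in the proof of Lemma \ref{lem:transfer}, $|M(a;\chi)|^2$ has size at most $q^{1/1000}$. So Cauchy's formula gives
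\[
\Eq|L(\tfrac12,\chi)M(a;\chi)|^2=\frac1{2\pi i}\oint_{|s|=1/\log q}(c_1q)^s\,\Pi(s)\,\E\big(H(s)|M(a;X)|^2\big)\frac{ds}{s^2}+O(q^{-1/5}).
\]
Take $a_p=b_p=\mathbf 1_{p\le z}$ with $z\in\{x,y\}$. By Proposition \ref{prop:random} with $\tau=0$, the expectation in the integrand is $O(\log x/\log z)$. The left side is therefore $O(\log q/\log z)$, that is,
\[
\Eq|\mathcal W|^2\ll1,\qquad\Eq|L(\tfrac12,\chi)M_0(1;\chi)|^2\ll\LL^5 .
\]
The first bound is hypothesis (1). The second, with Markov's inequality and \eqref{eq:M0}, gives hypothesis (2).

\subsection{The first moment}
By the P\'olya--Vinogradov inequality and partial summation,
\[
L(\tfrac12,\chi)=\sum_{m\le q^{3/2}}\frac{\chi(m)}{\sqrt m}+O(q^{-1/4}\log q).
\]
For an admissible pair, $\Eq(\chi(mn_1)\overline\chi(n_2))=\mathbf 1_{mn_1\equiv n_2\ (\mathrm{mod}\ q)}+O(1/q)$. The solutions $m$ of this congruence with $mn_1\ne n_2$ exceed $q/n_1$ and lie in one class modulo $q$. Hence
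\[
\Eq\big(L(\tfrac12,\chi)\chi(n_1)\overline\chi(n_2)\big)=\frac{\mathbf 1_{n_1=1}}{\sqrt{n_2}}+O(q^{-1/5}).
\]
This is \eqref{eq:match} for $\mathbf L=\prod_{c_0<p\le x}(1-X(p)/\sqrt p)^{-1}$, a random Euler product of type $(1,0)$. Lemma \ref{lem:transfer} and Proposition \ref{prop:random}, with $a=1$, $b=0$ and $\tau_p=t$, now give hypothesis (3) for $G=\mathcal W$. The case $G=1$ follows as in Section \ref{sec:joint}. This completes the proof of Theorem \ref{thm:dir}.\qed

\end{document}
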